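\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\M{\mathfrak M}
\def\N{\mathfrak N}
\def\eq{\mathrm{eq}}
\def\Aut{\mathrm{Aut}}
\def\tp{\mathrm{tp}}
\def\acl{\mathrm{acl}}
\def\dcl{\mathrm{dcl}}
\def\thorn{\textnormal{\th}}
\def\U{\mathrm{U}^{\thorn}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
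\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\newtheorem*{problem}{Problem}

\def\pf{\par\noindent{\em Proof. }}

\title{Homogeneity, triviality and pseudoplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a rosy structure which is interpretable in a finitely homogeneous structure has finite \thorn-rank, and that its \thorn-independence is trivial and modular. Hence it interprets no pseudoplane. This settles the rosy case of a question of Macpherson, whose binary and simple cases were known. Without assuming rosiness, we prove that algebraic closure never induces a non-trivial pregeometry in a finitely homogeneous structure, and that no infinite quasigroup or projective plane is interpretable in one.
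\end{abstract}

\maketitle

\section{Introduction}

A countable structure is {\em finitely homogeneous} if it has quantifier elimination in a finite relational language. Such a structure is $\omega$-categorical, and the type of a long tuple can be read off from its short subtuples. This leaves room for orders, trees and random hypergraphs, but it seems to leave very little room for geometry. The basic result in this direction is a theorem of Macpherson \cite{Mac91}: no infinite group is interpretable in a finitely homogeneous structure.

Besides groups, the main source of geometry in model theory is the {\em pseudoplane}, an incidence structure in which every line has infinitely many points, every point lies on infinitely many lines, and two lines or two points have only finitely many common neighbours. Cherlin, Harrington and Lachlan \cite{CHL} showed that no pseudoplane is $\omega$-categorical and $\omega$-stable, whereas Hrushovski constructed one which is $\omega$-categorical and stable, see \cite{Wag}. The following question goes back to \cite{Mac91}; see also \cite{Tho,Mac11}.

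\begin{problem}
Can a finitely homogeneous structure interpret a pseudoplane?
\end{problem}

Thomas \cite{Tho} gave a negative answer for binary languages. In higher arity, progress has come from classification theory. Palac\'in \cite{Pal} proved that a supersimple finitely homogeneous structure of arity $r$ with $(r+1)$-complete amalgamation is trivial, and deduced that it is one-based of finite rank. Baldwin, Freitag and Mutchnik \cite{BFM} later showed that every simple finitely homogeneous structure is one-based of finite rank, as Koponen had conjectured. On the side of ordered structures, Onshuus and Simon \cite{OS} obtained finiteness of the rank and a coordinatization theorem for those finitely homogeneous structures which are both rosy and NIP.

All the structures in the previous paragraph are {\em rosy}, that is, their imaginaries carry a symmetric notion of independence with local character. For binary structures this is shown in \cite{Sim}. In this paper we answer the Problem for the whole of this class. More precisely, if a rosy structure is interpretable in a finitely homogeneous one, then it has finite \thorn-rank, its independence is trivial and modular, and it interprets no pseudoplane (Theorem \ref{ThmMain}). There is no restriction on the arity, neither simplicity nor NIP is assumed, and the ambient homogeneous structure need not itself be rosy. Several results hold in every finitely homogeneous structure: any well-behaved dimension function is trivial (Theorem \ref{ThmTrivial}), so is any pregeometry given by algebraic closure (Corollary \ref{CorGeometry}), and Macpherson's theorem extends from groups to quasigroups and projective planes (Corollary \ref{CorQuasigroup}). We do not settle the Problem for pseudoplanes whose own theory is not rosy.

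The starting point is the idea behind \cite[Proposition 3.3]{Pal}. In arity $r$, a dependent tuple cannot have the same $r$-subtypes as an independent one, so triviality follows as soon as two such tuples can be produced. Palac\'in obtains the second tuple from complete amalgamation, which is not available to us; even the Independence Theorem fails in rosy theories. In Section 3 we produce both tuples at once by means of the Hales--Jewett theorem, in the spirit of the Ramsey-theoretic argument of \cite{Mac91}. They lie in a common grid and have the same $r$-subtypes, but one of them is built from few parameters and the other from many. In Section 4 we pass from triviality to modularity. As canonical bases are not available, the necessary imaginaries are constructed by hand.

Only basic model theory is assumed. What we need about \thorn-forking is collected in Section 2, and proofs can be found in \cite{Ons,EO,Adl}.

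\section{Preliminaries on rosiness}

Fix a finitely homogeneous structure $M$ whose relations have arity at most $r$, where $r\ge 2$, and a monster model $\M$ of its theory. We shall only use the following two consequences of quantifier elimination.
\begin{enumerate}
\item[(H1)] The number of types of real $m$-tuples is at most $2^{O(m^r)}$.
\item[(H2)] The type of a family $(b_i)_{i\in I}$ of finite real tuples is determined by the types of the tuples $(b_{i_1},\ldots,b_{i_r})$ with $i_1,\ldots,i_r\in I$.
\end{enumerate}
Both are preserved when finitely many parameters are named. So, given a structure $N$ interpretable in $M$, we may suppose that the interpretation uses no parameters. We write $\N$ for the corresponding structure in $\M$. It is a monster model of the $\omega$-categorical theory of $N$, and every sort of $\N^\eq$ is a definable subset of a sort of $\M^\eq$. Tuples with the same type in $\M^\eq$ have the same type in $\N^\eq$. Algebraic and definable closures always include imaginaries, and $[n]$ denotes $\{1,\ldots,n\}$.

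It is convenient to understand pseudoplanes in a generous sense.

\begin{defn}
A {\em pseudoplane} consists of non-empty sets of points and of lines, together with an incidence relation, such that every line has infinitely many points, every point lies on infinitely many lines, and for some $t$ no $t$ distinct points lie on $t$ distinct common lines.
\end{defn}

In an $\omega$-categorical structure the finite sets in a definable family have bounded size. Thus the definition covers the pseudoplanes of the introduction, as well as the weak ones in which only the intersections of lines are required to be finite.

Now let $T$ be any complete theory, and work in $T^\eq$. A formula $\varphi(x,e)$ {\em strongly divides} over $D$ if $e\notin\acl(D)$ and, for some $m$, any $m$ formulas $\varphi(x,e')$ given by distinct conjugates $e'$ of $e$ over $D$ are inconsistent. It {\em \thorn-divides} over $C$ if it strongly divides over $Cd$ for some finite tuple $d$. A type {\em \thorn-forks} over $C$ if it implies a finite disjunction of formulas which \thorn-divide over $C$. We write $a\ind_C B$ if $\tp(a/BC)$ does not \thorn-fork over $C$, and we call $T$ {\em rosy} if this relation has local character. The foundation rank of \thorn-forking among complete types is denoted by $\U$.

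\begin{fact}[\cite{Ons,EO,Adl}]\label{FactRosy}
The following hold in a rosy theory.
\begin{enumerate}
\item The relation $\ind$ is invariant and symmetric, and satisfies finite character and extension. Moreover, $a\ind_C BD$ if and only if $a\ind_C B$ and $a\ind_{BC}D$; and $a\ind_C a$ if and only if $a\in\acl(C)$.
\item If $\tp(a/BC)$ is finitely satisfiable in $C$, then $a\ind_C B$.
\item The local \thorn-ranks of a type are natural numbers, which are invariant under automorphisms and do not increase in extensions. An extension does not \thorn-fork if and only if it preserves all of them.
\item Whenever the ranks are finite, $\U(ab/C)=\U(a/Cb)+\U(b/C)$.
\end{enumerate}
\end{fact}

We say that a rosy theory has {\em finite rank} if $\U(a/C)$ is finite for all finite tuples $a$ and sets $C$. In that case $a\ind_C B$ means that $\U(a/BC)=\U(a/C)$, and the types of rank zero are the algebraic ones.

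\begin{expl}
Simple theories and o-minimal theories are rosy, and so are homogeneous structures with free amalgamation \cite{Con}. The class is closed under interpretations. For instance, the generic triangle-free graph is rosy, but neither simple nor NIP. On the other hand, a dense meet-tree is not rosy.
\end{expl}

We end this section with a standard observation, which is the only place where the definition of \thorn-forking is used directly.

\begin{lemma}\label{LemRankOne}
In a rosy theory of finite rank, let $a\notin\acl(C)$. Then there are finite tuples $d$ and $e$ with $d\ind_C a$, $e\in\acl(Cda)$ and $\U(e/Cd)=1$.
\end{lemma}
\pf Put $n=\U(a/C)$ and choose $B\supseteq C$ with $\U(a/B)=n-1$. The type $\tp(a/B)$ implies a disjunction of formulas $\varphi_i(x,e_i)$, each strongly dividing over some $Cd_i$. By extension we may suppose that $a$ is independent over $B$ from all the $d_i$ and $e_i$ together. Pick $i$ such that $\varphi_i(a,e_i)$ holds, and set $d=d_i$ and $e=e_i$. Strong dividing gives $e\in\acl(Cda)\setminus\acl(Cd)$. Therefore
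$$
n\ge \U(a/Cd)=\U(a/Cde)+\U(e/Cd)\ge n-1+\U(e/Cd),
$$
and so $\U(e/Cd)=1$ and $\U(a/Cd)=n$. \qed

\section{Triviality}

In this section $N$ is an arbitrary structure interpretable in $M$. We isolate the properties of a rank that are needed, since the argument applies outside rosy theories as well.

\begin{defn}\label{DefDim}
Let $X$ be a union of $\emptyset$-definable sets in $\N^\eq$. A {\em dimension} on $X$ is an $\Aut(\N)$-invariant real-valued function $\dim$ on the finite subsets of $X$, with $\dim(\emptyset)=0$, such that the quantity $\dim(A/B)=\dim(AB)-\dim(B)$ satisfies, for all finite $A,B,C\subseteq X$:
\begin{enumerate}
\item $0\le\dim(A/BC)\le\dim(A/B)$;
\item there is $A'\equiv_B A$ with $\dim(A'/BC)=\dim(A/B)$.
\end{enumerate}
Finite tuples $a_1,\ldots,a_n$ from $X$ are {\em independent} over $C$ if
$$
\dim(a_1\ldots a_n/C)=\dim(a_1/C)+\dots+\dim(a_n/C).
$$
The dimension is {\em trivial} if, over any finite set, pairwise independent tuples are independent.
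\end{defn}

Subfamilies of an independent family are independent, and by (2) any tuple has arbitrarily many independent conjugates over a given finite set. We call a dependent family a {\em circuit} if all its proper subfamilies are independent. Thus a dimension is trivial precisely when no circuit has more than two members.

Answering a question of Goode \cite{Goo}, Tong \cite[Theorem 2.18]{Tong} proved that $k$-triviality and triviality coincide in simple theories. We need the analogous statement for dimensions.

\begin{lemma}\label{LemCircuit}
Suppose that there is a circuit over $C$ with at least three members. Then there are arbitrarily large circuits over $C$ consisting of conjugates of its members.
\end{lemma}
\pf Let $a_0,\ldots,a_j$ be a circuit with $j\ge 2$. It suffices to find one with at least $2j$ members, since $2j>j+1$. Put $b=(a_1,\ldots,a_j)$, so that $\dim(b/Ca_0)<\dim(b/C)$, and take conjugates $b^1,\ldots,b^n$ of $b$ over $Ca_0$ which are independent over $Ca_0$. For large $n$,
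$$
\dim(b^1\ldots b^n/C)\le\dim(a_0/C)+n\dim(b/Ca_0)<n\dim(b/C).
$$
Hence the family of all the $a^i_l$, for $i\in[n]$ and $l\in[j]$, is dependent over $C$ and contains a circuit.

Suppose that $d^i$ consists of some but not all of $a^i_1,\ldots,a^i_j$, for each $i\ge 2$. Then $a_0$ and the members of $d^i$ are independent over $C$, and so
\begin{align*}
\dim(b^1d^2\ldots d^n/C)&\ge\dim(b^1/C)+\dim(d^2\ldots d^n/Ca_0b^1)\\
&=\dim(b^1/C)+\sum_{i\ge2}\dim(d^i/C).
\end{align*}
Thus the members of $b^1,d^2,\ldots,d^n$ are independent over $C$. The same holds with any $b^i$ in the role of $b^1$, so our circuit contains two of the $b^i$ entirely. \qed

Next comes the substitute for complete amalgamation. We use two results from Ramsey theory, for which we refer to \cite{GRS}.

\begin{fact}\label{FactRamsey}
\begin{enumerate}
\item Given $D$, $c$ and $m$, there is $q$ with the following property. For any $c$-colouring of the $r$-tuples of points of $[q]^D$ there are sets $I_1,\ldots,I_D\subseteq[q]$ of size $m$ such that the colour of an $r$-tuple from $I_1\times\dots\times I_D$ depends only on the order types of its $D$ coordinate projections.
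\item Given a finite alphabet $\mathcal S$ and a number of colours, there is $D$ such that any colouring of $\mathcal S^D$ has a monochromatic line. That is, there are a non-empty $J\subseteq[D]$ and words $\sigma^S$ of the same colour, one for each $S\in\mathcal S$, which agree outside $J$ and satisfy $\sigma^S_j=S$ for $j\in J$.
\end{enumerate}
\end{fact}

The first statement is the product Ramsey theorem, applied once for each sequence of order types, and the second is the Hales--Jewett theorem. Order types here record equalities as well as inequalities.

\begin{prop}\label{PropGrid}
Let $Y$ be a sort of $\M^\eq$ and let $k\ge r$. There is $D$ such that for every $n\ge 2$ there is $q$ with the following property. For any family $(y_u)_{u\in[q]^D}$ in $Y$, there are maps $\alpha,\beta:[n]^k\to[q]^D$ such that:
\begin{enumerate}[\rm(i)]
\item the families $(y_{\alpha(w)})_{w\in[n]^k}$ and $(y_{\beta(w)})_{w\in[n]^k}$ have the same type;
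\item each coordinate of $\alpha$ takes at most $n^{r-1}$ values;
\item some coordinate of $\beta$ is injective.
\end{enumerate}
\end{prop}
\pf The elements of $Y$ are classes of real tuples of a fixed length. After choosing representatives, we may suppose that the $y_u$ are real tuples. Let $c$ be the number of types of $r$-tuples of such tuples, let $\Pi$ be the set of order types of $r$-tuples of integers, and let $\mathcal S$ be the set of subsets of $[k]$ of size $r-1$. Take $D$ from Fact \ref{FactRamsey}(2) for the alphabet $\mathcal S$ and $c^{|\Pi|^{|\mathcal S|}}$ colours. Note that $D$ does not depend on $n$. Then take $q$ from Fact \ref{FactRamsey}(1) with $m=n^k$.

Colour $(u^1,\ldots,u^r)$ by $\tp(y_{u^1},\ldots,y_{u^r})$. Passing to a subgrid and renumbering it, we may suppose that for $u^1,\ldots,u^r\in[n^k]^D$ this type equals $\chi(\pi_1,\ldots,\pi_D)$, where $\pi_j$ is the order type of $(u^1_j,\ldots,u^r_j)$ and $\chi$ is a fixed function on $\Pi^D$.

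For $w\in[n]^k$ let $\lambda(w)\in[n^k]$ be the position of $w$ in the lexicographic order. For $S\in\mathcal S$ let $\lambda_S(w)\in[n^{r-1}]$ be the position of the restriction of $w$ to $S$ in the lexicographic order of $[n]^S$. We claim that:
\begin{itemize}
\item[($*$)] for all $w^1,\ldots,w^r\in[n]^k$ there is $S\in\mathcal S$ such that $(\lambda(w^i))_{i\le r}$ and $(\lambda_S(w^i))_{i\le r}$ have the same order type.
\end{itemize}
Indeed, list the $w^i$ lexicographically. The first coordinate at which two distinct ones differ is also the first coordinate at which some consecutive pair differs. So there are at most $r-1$ such coordinates, and any $S$ containing them works.

Now colour a word $\sigma\in\mathcal S^D$ by the function
$$
\Phi_\sigma:(\pi_S)_{S\in\mathcal S}\longmapsto\chi(\pi_{\sigma_1},\ldots,\pi_{\sigma_D}),
$$
defined on $\Pi^{\mathcal S}$. Let $J$ and $(\sigma^S)_{S\in\mathcal S}$ be a monochromatic line, and let $\tau$ be one of its words. Define
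$$
\alpha(w)_j=\lambda_{\tau_j}(w),\qquad
\beta(w)_j=\begin{cases}\lambda(w)&\text{if }j\in J,\\ \lambda_{\tau_j}(w)&\text{otherwise.}\end{cases}
$$
Conditions (ii) and (iii) are clear. To check (i), fix $w^1,\ldots,w^r$. Let $\bar\pi$ list the order types of $(\lambda_S(w^i))_{i\le r}$ as $S$ ranges over $\mathcal S$, and let $S_0$ be given by ($*$). Then
$$
\tp(y_{\beta(w^1)},\ldots,y_{\beta(w^r)})=\Phi_{\sigma^{S_0}}(\bar\pi)=\Phi_\tau(\bar\pi)=\tp(y_{\alpha(w^1)},\ldots,y_{\alpha(w^r)}).
$$
Hence the two families have the same type by (H2). \qed

A large circuit can be spread out over a grid, and then the two families of Proposition \ref{PropGrid} are distinguished by their dimension.

\begin{theorem}\label{ThmTrivial}
In a structure interpretable in a finitely homogeneous structure, every dimension is trivial.
\end{theorem}
\pf Suppose not. By Lemma \ref{LemCircuit} there are arbitrarily large circuits whose members lie in finitely many fixed sorts. Apply Proposition \ref{PropGrid} with $k=r$ to each of these sorts, and take a circuit with more members than any of the resulting numbers $D$. Let $y$ be a member, and let $D$ be the number attached to its sort. Moving the surplus members into the base, we get a circuit $y,a_1,\ldots,a_D$ over a finite set $C$. Put $\bar a=(a_1,\ldots,a_D)$ and
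$$
\delta=\dim(y/C\bar a),\qquad \varepsilon=\dim(y/C)-\delta>0.
$$
Let $\bar a^{(j)}$ denote $\bar a$ with $a_j$ omitted. Since we have a circuit,
\begin{equation}\label{EqDrop}
\dim(a_j/Cy\bar a^{(j)})=\dim(a_j/C)-\varepsilon. \tag{$\dagger$}
\end{equation}

Fix $n$, and let $q$ be given by the proposition. For $j=1,\ldots,D$ in turn, replace $a_j$ by $q$ independent conjugates over $C$ and all the other tuples present at that stage. This yields a family $G=(a^i_j)_{i\in[q],\,j\in[D]}$, independent over $C$, such that $\bar a_u=(a_1^{u_1},\ldots,a_D^{u_D})$ is conjugate to $\bar a$ over $C$ for every $u\in[q]^D$. Using Definition \ref{DefDim}(2), choose the tuples $y_u$ one after another so that $y_u\bar a_u\equiv_C y\bar a$ and $y_u$ has dimension $\delta$ over $C$, $G$ and the previously chosen ones. Then any $s$ of the $y_u$ have dimension $s\delta$ over $CG$.

Take $\alpha$ and $\beta$ for this family, and write $y_\alpha$ and $y_\beta$ for the two subfamilies, each indexed by $[n]^r$. By (ii), the tuples $\bar a_{\alpha(w)}$ involve at most $n^{r-1}$ conjugates of each $a_j$. Hence
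$$
\dim(y_\alpha)\le\dim(C)+n^{r-1}\sum_{j}\dim(a_j/C)+n^r\delta.
$$

On the other hand, let $j$ be a coordinate in which $\beta$ is injective. Let $G_0$ consist of the $n^r$ tuples $a_j^{\beta(w)_j}$, and $G_1$ of all $a^i_l$ with $l\ne j$. Then
$$
\dim(G_0y_\beta/CG_1)\ge\dim(G_0/CG_1)+\dim(y_\beta/CG)=n^r\big(\dim(a_j/C)+\delta\big),
$$
while (\ref{EqDrop}), applied to each member of $G_0$, gives
$$
\dim(G_0/CG_1y_\beta)\le n^r\big(\dim(a_j/C)-\varepsilon\big).
$$
Subtracting, we obtain $\dim(y_\beta)\ge\dim(y_\beta/CG_1)\ge n^r(\delta+\varepsilon)$.

By (i) the two families have the same dimension, so $n^r\varepsilon\le O(n^{r-1})$ with a constant independent of $n$. This is absurd for large $n$. \qed

\begin{cor}\label{CorGeometry}
Let $X$ be a definable set in a structure interpretable in a finitely homogeneous structure. If algebraic closure over some finite set induces a pregeometry on $X$, then the closure of a non-empty subset is the union of the closures of its elements.
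\end{cor}
\pf Name the parameters involved. The dimension of the pregeometry satisfies Definition \ref{DefDim}. For condition (2), take a basis of $A$ over $B$ and realize its type over $B$ one element at a time, each outside the algebraic closure of $BC$ and the preceding elements. If $b$ lies in the closure of $A$ but of no proper subset, and $|A|\ge2$, then $A\cup\{b\}$ is a circuit with at least three members. This contradicts Theorem \ref{ThmTrivial}. \qed

When the dependence is given by a function, no dimension is needed at all: one can count types instead.

\begin{theorem}\label{ThmFunction}
For every sort $Y$ of $\M^\eq$ there is $D$ such that no definable function of $D$ variables with values in $Y$ is injective in each variable on a product of $D$ infinite sets.
\end{theorem}
\pf Take $D$ from Proposition \ref{PropGrid} with $k=r^2$, and suppose that $f$ is such a function, defined over a finite set $C$. By Ramsey's theorem and compactness, we may suppose that the infinite sets are sequences $(a^i_j)_{i\in\mathbb Q}$, for $j\in[D]$, which are mutually indiscernible over $C$. Fix $n$, put $y_u=f(a_1^{u_1},\ldots,a_D^{u_D})$ for $u\in[q]^D$, and take $\alpha$ and $\beta$ as in the proposition.

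Let $j$ be a coordinate in which $\beta$ is injective, and let $w\in[n]^k$. Replace $i=\beta(w)_j$ by a rational number between $i$ and $i+1$. This does not affect the arguments of any $y_{\beta(w')}$ with $w'\ne w$, and it produces infinitely many conjugates of $y_{\beta(w)}$ over these elements. So no member of $(y_{\beta(w)})_w$ is algebraic over the others. By (i), the same is true of $(y_{\alpha(w)})_w$.

By (ii) there is a real tuple $b$ of length $O(n^{r-1})$ and there are $\emptyset$-definable functions $F_w$ such that $y_{\alpha(w)}=F_w(b)$ for all $w$. Let $W\subseteq[n]^k$. By Neumann's separation lemma \cite[Chapter 4]{Hod}, some automorphism $\sigma_W$ fixes $y_{\alpha(w)}$ for all $w\in W$ and moves it for all $w\notin W$. Then $F_w(b)=F_w(\sigma_W b)$ holds exactly when $w\in W$. Thus the tuples $(b,\sigma_Wb)$ realize $2^{n^{r^2}}$ different types, whereas (H1) allows only $2^{O(n^{r(r-1)})}$. For large $n$ this is a contradiction. \qed

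\begin{cor}\label{CorQuasigroup}
A finitely homogeneous structure interprets no infinite set with a two-sided cancellative binary operation. In particular, it interprets no infinite quasigroup, Steiner triple system, affine plane or projective plane.
\end{cor}
\pf For a cancellative operation, the product $(\cdots((x_1x_2)x_3)\cdots)x_D$ is injective in each variable, for every $D$. A Steiner triple system is a quasigroup. In a plane, the addition of a coordinatizing ternary ring is a quasigroup operation which is definable with parameters. \qed

\section{Rosy structures and pseudoplanes}

We now turn to rosy structures. In order to apply Theorem \ref{ThmTrivial} we first check that their rank is finite. For simple and for NIP rosy homogeneous structures this is known from \cite{BFM} and \cite{OS}. The reason is that there are only finitely many kinds of indiscernible sequences.

\begin{prop}\label{PropFinite}
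A rosy structure interpretable in a finitely homogeneous structure has finite rank.
\end{prop}
\pf Fix a sort $Y$ of $\N^\eq$. Given an indiscernible sequence $(a_i)_{i\le\omega}$ in $Y$, choose real representatives in $\M$. By Ramsey's theorem and compactness we can make the representatives indiscernible in $\M$ without changing the type of $(a_i)_{i\le\omega}$ in $\N^\eq$. By (H2), this type is then determined by the type of the first $r$ representatives. So there are only finitely many possibilities for it, say $c$.

Now let $p$ be a complete type of sort $Y$ over a set $B$ in $\N^\eq$. By extension and the Erd\H{o}s--Rado theorem, there is a $B$-indiscernible sequence $(a_i)_{i\le\omega}$ in $p$ with $a_i\ind_B a_{<i}$ for all $i$. Put $I=(a_i)_{i<\omega}$. Then $a_\omega\ind_B I$, and also $a_\omega\ind_I B$, because $\tp(a_\omega/BI)$ is finitely satisfiable in $I$. By Fact \ref{FactRosy}(3), the types $p$ and $\tp(a_\omega/I)$ have the same local ranks. Hence at most $c$ systems of local ranks occur among the types of sort $Y$. Along a chain of \thorn-forking extensions these systems are pairwise distinct, so the chain has at most $c$ terms. \qed

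Consequently $\U$ is a dimension on $\N^\eq$, and it is trivial by Theorem \ref{ThmTrivial}. From here on homogeneity plays no further role. The next lemma removes an independent parameter from an element of rank one. Its model is the observation in \cite[Section 3]{Pal} that, in a trivial $\omega$-categorical simple theory, dependence on a regular type is a definable equivalence relation with a quotient of rank one. In our situation the relation is not transitive, and we have to control its transitive closure.

\begin{lemma}\label{LemDescent}
Work in an $\omega$-categorical rosy theory of finite rank in which $\U$ is trivial. Let $C$ be a finite set and $x,d,e$ finite tuples with
$$
d\ind_C x,\qquad e\in\acl(Cdx),\qquad \U(e/Cd)=1.
$$
Then there is $g\in\acl(Cx)$ with $\U(g/C)=1$ which is interalgebraic with $e$ over $Cd$.
\end{lemma}
\pf We name $C$ and omit it from the notation. Let $f=(d,e)$. For realizations $f_0=(d_0,e_0)$ and $f_1=(d_1,e_1)$ of $\tp(f)$, define
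$$
f_0\sim f_1\quad\Leftrightarrow\quad d_0\ind f_1,\ \ d_1\ind f_0\ \text{ and }\ f_0\nind f_1.
$$
This relation is symmetric. As $\U(f_1)=\U(d_1)+1$, it implies that $e_1\in\acl(f_0d_1)$. Let $E$ be the equivalence relation generated by $\sim$. It is invariant, hence $\emptyset$-definable by $\omega$-categoricity. We let $g$ be the class of $f$.

First we show that $g\in\acl(x)$. Take $n>\U(x)$ conjugates of $f$ over $x$ which are independent over $x$. Since $\U(f/x)=\U(f)-1$, their joint rank is at most $\U(x)+n(\U(f)-1)<n\U(f)$. So they are dependent, and by triviality two of them are dependent. Applying an automorphism, we find $f^*=(d^*,e^*)$ with $f^*\equiv_x f$, $f^*\ind_x f$ and $f^*\nind f$. From $d\ind x$ and $d\ind_x f^*$ we get $d\ind f^*$, and likewise $d^*\ind f$. Thus $f\sim f^*$. It follows that $g\in\dcl(f)\cap\dcl(f^*)$, and so $g\in\acl(x)$ because $f\ind_x f^*$.

Next we claim that, for $f'=(d',e')$,
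\begin{equation}\label{EqStep}
f_0\sim f_1,\quad f'\sim f_1\quad\text{and}\quad d'\ind f_0f_1\qquad\Rightarrow\qquad f'\sim f_0. \tag{$\ddagger$}
\end{equation}
Since $e'\in\acl(f_1d')$, the hypotheses give $f'\ind_{f_1}f_0$. Together with $d_0\ind f_1$ this yields $d_0\ind f'$, and $d'\ind f_0$ is given. Suppose that $f_0\ind f'$. Then $f_0$, $d_1$ and $f'$ are pairwise independent, hence independent by triviality, and therefore $\U(e'/f_0d_1d')=1$. However $e_1\in\acl(f_0d_1)$, so $e'\in\acl(f_1d')\subseteq\acl(f_0d_1d')$. This contradiction proves (\ref{EqStep}).

Now let $f=f_0\sim f_1\sim\dots\sim f_m$ be any chain with $d_m=d$. By the existence of $f^*$ and extension, there is $f'\sim f_m$ which is independent from the chain over $f_m$. As $d'\ind f_m$, the tuple $d'$ is independent from the whole chain. Applying (\ref{EqStep}) repeatedly, we get $f'\sim f_0$. Hence
$$
e_m\in\acl(f'd)\subseteq\acl(f_0d'),
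$$
and since $d'\ind f_0f_m$ we conclude that $e_m\in\acl(f)$. So the elements of the class $g$ with first component $d$ form a definable set contained in $\acl(f)$. This set is finite, whence $e\in\acl(gd)$.

As $g\in\dcl(de)$, the elements $g$ and $e$ are interalgebraic over $d$. Finally, $g\in\acl(x)$ gives $g\ind d$, and so $\U(g)=\U(g/d)=\U(e/d)=1$. \qed

A rosy theory is called {\em modular} if any two finite tuples of imaginaries $a$ and $b$ are independent over $\acl(a)\cap\acl(b)$. The following is a version for trivial rosy theories of the coordinatization and one-basedness theorems of \cite{CHL}.

\begin{prop}\label{PropModular}
An $\omega$-categorical rosy theory of finite rank in which $\U$ is trivial is modular. Moreover, over any finite set $C$, each finite tuple $a$ is interalgebraic with a sequence $g_1,\ldots,g_n$ such that $\U(g_i/Cg_1\ldots g_{i-1})=1$ for all $i$.
\end{prop}
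\pf If $a\notin\acl(C)$, then Lemmas \ref{LemRankOne} and \ref{LemDescent} give $g_1\in\acl(Ca)$ of rank one over $C$. We have $\U(a/Cg_1)=\U(a/C)-1$, so the second assertion follows by induction on the rank.

Given $a$ and $b$, choose a finite $C\subseteq\acl(a)\cap\acl(b)$ for which $\U(a/C)$ is minimal. It is enough to show that $a\ind_C b$. Suppose not, and take $g_1,\ldots,g_n$ for $a$ over $C$. Let $i$ be least such that $g_1\ldots g_i\nind_C b$, and put $d=(g_1,\ldots,g_{i-1})$. Then $d\ind_C b$ and $g_i\nind_{Cd}b$. As $g_i$ has rank one over $Cd$, it belongs to $\acl(Cdb)$. By Lemma \ref{LemDescent} there is $g\in\acl(Cb)$ of rank one over $C$ with $g\in\acl(Cdg_i)$. Thus $g\in\acl(a)\cap\acl(b)$ and $\U(a/Cg)<\U(a/C)$, contrary to the choice of $C$. \qed

We can now put everything together.

\begin{theorem}\label{ThmMain}
Let $N$ be a rosy structure which is interpretable in a finitely homogeneous structure. Then $N$ has finite rank, $\U$ is trivial, and $N$ is modular. Moreover, $N$ interprets no pseudoplane.
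\end{theorem}
\pf The first assertions are Proposition \ref{PropFinite}, Theorem \ref{ThmTrivial} and Proposition \ref{PropModular}. Suppose that a pseudoplane is definable in $\N^\eq$. Naming finitely many parameters does not affect the hypotheses, so we may take it to be $\emptyset$-definable.

Choose an incident pair $(p,\ell)$ of maximal rank. Then $p\notin\acl(\ell)$, since otherwise a point of $\ell$ outside $\acl(\ell)$ would give a pair of larger rank. Similarly $\ell\notin\acl(p)$. Put $C=\acl(p)\cap\acl(\ell)$, so that $p\ind_C\ell$ and neither $p$ nor $\ell$ lies in $C$.

Given $t$, let $p_1,\ldots,p_t$ be conjugates of $p$ over $C\ell$ which are independent over $C\ell$. They are distinct points of $\ell$, and $p_1\ldots p_t\ind_C\ell$ by transitivity. Hence $\ell\notin\acl(Cp_1\ldots p_t)$, and infinitely many lines pass through all the $p_i$. As $t$ was arbitrary, this contradicts the definition of a pseudoplane. \qed

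\begin{remark}
Finite homogeneity cannot be replaced by $\omega$-categoricity, in view of Hrushovski's pseudoplane and of vector spaces over finite fields. Nor can it be replaced by a bound on the arity alone: the free pseudoplane is stable and has quantifier elimination in an infinite binary language, see \cite[Section 3]{Pal}.

Theorem \ref{ThmMain} can be applied to a pseudoplane itself, regarded as a pure bipartite graph. So a pseudoplane interpretable in a finitely homogeneous structure would have a non-rosy theory, and by Corollary \ref{CorQuasigroup} it could not be an affine or a projective plane. Whether such a pseudoplane exists remains open.
\end{remark}

\end{document}
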